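\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,bm,slashed}
\begin{document}

\title{Model-independent upper limits on the $\Upsilon(1S)\to B_cM$ weak decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing predictions for the $\Upsilon(1S)\to B_cM$ weak decays, with $M=\pi$, $\rho$, $K^{(*)}$, rely on model wave functions and differ by a factor of four or more. We bound these decays with three moments of an inclusive spectrum, calculated through orders $v^4$ and $\alpha_sv^2$ with a relativistic charm quark. The mass is the only property of the $B_c$ meson that enters, and an inequality for the Darwin term removes the dependence on the $b$ quark kinetic energy. We find $|A_0^{\Upsilon\to B_c}(0)|\le0.48\pm0.03$, where the error is that of the limit. With QCD factorization this gives ${\cal B}r(\Upsilon(1S)\to B_c\rho)\le(5.7\pm0.9)\times10^{-11}$ and ${\cal B}r(\Upsilon(1S)\to B_c\pi)\le(1.9\pm0.3)\times10^{-11}$. The earlier QCD factorization predictions exceed these limits by a factor of 2.7.
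\end{abstract}
\maketitle

\section{Introduction}

The $\Upsilon(1S)$ particle, known since 1977 \cite{herb}, is the lightest vector $b\bar b$ state. It lies below the open bottom threshold and decays mainly by annihilation, with a width of only 54 keV \cite{pdg}. About one $\Upsilon(1S)$ in $10^8$ therefore survives until one of its quarks decays weakly. The color-allowed modes $\Upsilon(1S)\to B_cM$, with $M=\pi$, $\rho$, $K$, $K^*$, are the simplest hadronic decays of this kind.

On the experimental side, a single $B_c$ meson recoiling against a light meson is a clean signal, and an excess would point to new physics. To plan a search, or to recognize an excess, one has to know how large the standard model rate can be.

On the theoretical side, the early estimates \cite{sanchis,sharma,dhir} used naive factorization. Sun {\em et al.} \cite{sun} added the vertex corrections of QCD factorization (QCDF). With harmonic oscillator wave functions they found $A_0(0)=0.81\pm0.01$ for the dominant form factor, and ${\cal B}r(\Upsilon(1S)\to B_c\rho)=1.5\times10^{-10}$. Other studies use nonrelativistic wave functions \cite{chang}, the perturbative QCD approach \cite{pqcd}, the Bethe-Salpeter equation \cite{bs} and the covariant confined quark model \cite{ccqm}. The most recent one, in the covariant light-front quark model \cite{lf}, gives $A_0(0)=0.39$. Each calculation quotes a parametric error within its own model. The form factor is hard to control, because it probes the $B_c$ wave function at momenta comparable to the charm mass.

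This difficulty is avoided by summing over the final $c\bar b$ states. The sum is calculable with the operator product expansion (OPE), and positivity then bounds the $B_c$ term. The idea is due to Bigi {\em et al.} \cite{bsuv}. It was extended to nonzero recoil, and improved with higher moments, for $B$ and $\Lambda_b$ decays in Refs.~\cite{boyd,chiang}. To our knowledge it has not been applied to the $\Upsilon\to B_c$ transition.

We adapt the method in three ways. (1) The OPE is ordered by the $b$ quark velocity $v$, as in nonrelativistic QCD (NRQCD) \cite{bbl}, and is evaluated for a polarized $\Upsilon$. (2) A cubic weight is chosen, for which the two unknown scalar matrix elements of order $v^4$ can only strengthen the bound. (3) These matrix elements are bounded from below by the kinetic energy, after which the limit can be maximized over the kinetic energy itself.

Section \ref{sec2} derives the bound and its ingredients. Section \ref{sec3} contains the numerical limits and their uncertainties, and Section \ref{sec4} is a summary.

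\section{Theoretical framework}
\label{sec2}

\subsection{The effective Hamiltonian}

The decays are generated by \cite{buras}
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}\sum_{q=d,s}V_{cb}V_{uq}^*\,(C_1Q_1+C_2Q_2)+{\rm h.c.},
\end{equation}
where $Q_1=[\bar c\gamma_\mu(1-\gamma_5)b][\bar q\gamma^\mu(1-\gamma_5)u]$ and $Q_2$ has crossed color indices. At leading power in QCDF \cite{bbns,sun},
\begin{equation}
{\cal A}(\Upsilon\to B_cM)=\frac{G_F}{\sqrt2}V_{cb}V_{uq}^*\,a_1\,
\langle M|J^\mu|0\rangle\langle B_c|V_\mu-A_\mu|\Upsilon\rangle .
\label{amp}
\end{equation}
The hard kernel is that of $\bar B\to D^{(*)}M$. Its two-loop term raises $|a_1|$ by about 2\% from the one-loop value 1.05 \cite{hkl}, so we use $|a_1|=1.07\pm0.02$. Equation (\ref{amp}) is needed for the branching ratios, but not for the bound on the form factor.

\subsection{Form factor and sum rule}

We work in the $\Upsilon$ rest frame and set $m_b=1$ unless units are shown. The abbreviations are
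\begin{equation}
r=\frac{m_c}{m_b},\qquad r_\pm=1\pm r,\qquad D=r_+r_-,\qquad R=\frac{r_+}{r_-}.
\end{equation}
Take first a massless meson with momentum $q=En$, where $n=(1,0,0,1)$. Let $\Upsilon_0$ be the state polarized along the $z$ axis. For $A_\mu=\bar c\gamma_\mu\gamma_5b$, the form factor $A_0$ of Ref.~\cite{sun} obeys $|\langle B_c|n\cdot A|\Upsilon_0\rangle|=2m_\Upsilon|A_0(0)|$. Define
\begin{equation}
W(E)=\frac{1}{2m_\Upsilon}\sum_X(2\pi)^3\delta^4(p_\Upsilon-En-p_X)\,
|\langle X|n\cdot A|\Upsilon_0\rangle|^2\ \ge\ 0 .
\end{equation}
The $B_c$ term is $|A_0(0)|^2\delta(E-E_*)$, with $E_*=(m_\Upsilon^2-m_{B_c}^2)/2m_\Upsilon$. A free $b$ quark at rest would give $\delta(E-E_0)$, with $E_0=D/2$. Introduce
\begin{equation}
z=\frac{E}{E_0},\qquad z_*=\frac{E_*}{E_0},\qquad
\mu_j=\int_0^{E_*}dE\,z^j\,W(E).
\end{equation}
The weight $z(z-z_0)^2$ is nonnegative on the whole range for every real $z_0$. Keeping only the $B_c$ term gives the exact inequality
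\begin{equation}
|A_0(0)|^2\le\frac{F}{z_*(z_*-z_0)^2},\qquad
F=\mu_3-2z_0\mu_2+z_0^2\mu_1 .
\label{bound}
\end{equation}
It is restrictive because $z_*\simeq1.21$, while most of the spectrum lies near or below $z=1$.

The moments are contour integrals of the forward amplitude of two currents. The contour can be kept at a distance of order $m_b$ from the resonances. It meets the cut only at $E=0$, where the weight vanishes. We therefore use the local OPE, with the same assumption of quark-hadron duality as in inclusive $B$ decays. The decay of the $\bar b$ quark leads to states of opposite charm, which do not belong to $W$. It is excluded by labeling the spectator as a separate flavor, which omits only OZI-suppressed annihilation graphs.

\subsection{Hadronic matrix elements}

Write $\langle O\rangle=\langle\Upsilon_0|\bar b\,O\,b|\Upsilon_0\rangle/2m_\Upsilon$, so that $\langle\slashed n\rangle=1$. Let $P^\mu=iD^\mu=(1+\pi_0,\bm\pi)$. The chromoelectric and chromomagnetic fields are defined by $[\pi_0,\pi_i]=i{\cal E}_i$ and $[\pi_i,\pi_j]=i\epsilon_{ijk}{\cal B}_k$. Two operators will recur:
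\begin{align}
\xi&=n\cdot P-1=\pi_0-\pi_z,\nonumber\\
{\cal K}&=\slashed P^2-1=2\pi_0+\pi_0^2-\bm\pi^2+\bm\sigma\cdot\bm{\mathcal B}-i\bm\alpha\cdot\bm{\mathcal E}.
\end{align}
The equations of motion give $\slashed Pb=b$ and ${\cal K}b=0$, together with their conjugates. The NRQCD counting is $\bm\pi\sim v$, $\pi_0\sim v^2$, ${\cal E}\sim v^3$ and ${\cal B}\sim v^4$ \cite{bbl}. Through order $v^4$ there are five parameters,
\begin{gather}
u=2-2\langle1\rangle,\qquad u_4=\langle(\bm\pi^2)^2\rangle,\qquad
d=-\tfrac12\langle[\pi_i,[\pi_0,\pi_i]]\rangle,\nonumber\\
h=\langle\bm\sigma\cdot\bm{\mathcal B}\rangle,\qquad
\kappa=\langle\pi_z^2-\tfrac13\bm\pi^2\rangle .
\end{gather}
Here $u\simeq\langle\bm\pi^2\rangle$ is of order $v^2$, and the others are of order $v^4$. The parameter $d$ is the Darwin term. The last four are constrained as follows.

(1) At leading order the $\Upsilon$ is the ground state of $H=\bm p^2+V$ with a local potential $V$ \cite{pnrqcd}, whose form we do not need. Let $\omega_k>0$ be the excitation energies. The commutators $[H,\bm x]=-2i\bm p$ and $[\bm p,[H,\bm p]]=\nabla^2V$ give
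\begin{equation}
\sum_k\frac{|\bm p_{k0}|^2}{\omega_k}=\frac34,\qquad
\sum_k|\bm p_{k0}|^2=u,\qquad
\sum_k\omega_k|\bm p_{k0}|^2=d .
\label{trk}
\end{equation}
The Cauchy-Schwarz inequality then yields, up to terms beyond $v^4$,
\begin{equation}
d\ge\tfrac43u^2,\qquad u_4\ge u^2 .
\label{ineq}
\end{equation}
Such uses of the Thomas-Reiche-Kuhn sum rule go back to Ref.~\cite{bm}. The analogue for heavy-light mesons is reviewed in Ref.~\cite{bsu}.

(2) The operator $-\bm\sigma\cdot\bm{\mathcal B}/2$ produces the hyperfine shift, so $h=-(m_\Upsilon-m_{\eta_b})/2m_b=-0.00645$. In an $S$ wave, $\langle\sigma_i{\cal B}_j\rangle$ is proportional to the spin correlation of the quark and antiquark. For $\Upsilon_0$ this is ${\rm diag}(1,1,-1)$, and hence $\langle\bm\sigma_\perp\cdot\bm{\mathcal B}_\perp\rangle=2h$.

(3) The quadrupole $\kappa$ arises from $S$--$D$ mixing and is small. To estimate it, take a Coulomb state $\psi\propto e^{-\sqrt u\,x}$, where $x=|\bm x|$. The tensor force is $\sqrt u\,S_{12}/2x^3$, with $S_{12}=3(\bm\sigma_1\cdot\hat{\bm x})(\bm\sigma_2\cdot\hat{\bm x})-\bm\sigma_1\cdot\bm\sigma_2$. The first-order correction is $\delta\psi=-\frac{\sqrt u}{12}(1/x+\sqrt u/3)S_{12}\psi$. It gives $\kappa=-\frac{44}{135}u^2$, while $h=-\frac83u^2$. Scaling to the measured $h$ suggests $\kappa\simeq-0.0008$, which would lower the limit. We take $\kappa=0\pm0.002$.

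We next need $S_k=\langle\xi^k\rangle$ and $N_k=\langle\slashed n\xi^k\rangle$. From $\slashed P\slashed n=2n\cdot P-\slashed n\slashed P$,
\begin{equation}
N_k=S_k+S_{k+1}-\tfrac12\langle\slashed n[\slashed P,\xi^k]\rangle .
\end{equation}
Eliminating the lower spinor components gives $\langle i\alpha_i{\cal E}_j\rangle=\delta_{ij}d/3$. The parity-even part of $\slashed n[\slashed P,\xi]$ is $i\bm\alpha_\perp\cdot\bm{\mathcal E}_\perp+\bm\sigma_\perp\cdot\bm{\mathcal B}_\perp$. For $k=2$ the only term of order $v^4$ is a spin-orbit operator, which vanishes in the $S$ wave. Therefore
\begin{equation}
N_k=S_k+S_{k+1}-c\,\delta_{k1},\qquad c=h+\frac d3 .
\label{gordon}
\end{equation}

The case $k=0$ fixes $S_1$. The condition $\langle{\cal K}\rangle=0$ gives $\langle\bm\pi^2\rangle=u+u_4/4+h-d$. In terms that are already of order $v^4$, we may replace $\pi_0$ next to a quark field by $\bm\pi^2/2$. With $\langle[\pi_z,[\pi_0,\pi_z]]\rangle=-2d/3$ and parity, we obtain
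\begin{equation}
S_0=1-\frac u2,\quad S_1=\frac u2,\quad
S_2=\frac{u+u_4+h-d}{3}+\kappa,\quad
S_3=\frac{u_4}{2}-\frac d3,\quad S_4=\frac{u_4}{5}.
\label{sk}
\end{equation}
Finally, the equations of motion and $[\slashed n,{\cal K}]=2[\xi,\slashed P]$ give
\begin{equation}
\langle\xi{\cal K}\xi\rangle=\tfrac12\langle[\xi,[{\cal K},\xi]]\rangle=-\tfrac23d,\qquad
\langle\slashed n{\cal K}\xi\rangle=\langle[\xi,[\slashed P,\xi]]\rangle=-\tfrac23d .
\label{kins}
\end{equation}

\subsection{Moments at tree level}

Normalize the forward amplitude as $T(E)=\int dE'\,W(E')/(E'-E)$. In a background gluon field it is
\begin{equation}
T=\langle\slashed n\,{\cal S}\,\slashed n\rangle,\qquad
{\cal S}=(\slashed P-E\slashed n+r)^{-1},
\end{equation}
where the two factors of $\gamma_5$ have reversed the sign of the charm mass. Applying ${\cal S}^{-1}b=(r_+-E\slashed n)b$ on both sides gives
\begin{equation}
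T=\frac{r_+^2}{E^2}\langle{\cal S}\rangle-\frac{r_+S_0}{E^2}-\frac1E,\qquad
\langle{\cal S}\rangle=\Big\langle(r_--E\slashed n)\frac{1}{\Delta-2E\xi+{\cal K}}\Big\rangle ,
\end{equation}
with $\Delta=2(E_0-E)$. Only the first term of $T$ is singular at $E_0$. We expand it in $2E\xi-{\cal K}$. Through order $v^4$, the only nonzero terms containing ${\cal K}$ are those of Eq.~(\ref{kins}), so that
\begin{equation}
\langle{\cal S}\rangle=\sum_{k=0}^4\frac{(2E)^k(r_-S_k-EN_k)}{\Delta^{k+1}}
-\frac{4dE^2}{3\Delta^3}+\frac{8dE^2(r_--E)}{3\Delta^4}.
\end{equation}
A term $\varphi(E)/\Delta^{k+1}$ in $z^jT$ contributes $(-1)^k\varphi^{(k)}(E_0)/(2^{k+1}k!)$ to $\mu_j$. Hence
\begin{equation}
\mu_j^{(0)}=\frac1{r_-}\sum_k(-1)^k\left[2\binom{j+k-2}{k}S_k-r_+\binom{j+k-1}{k}N_k\right]
-\frac{2d}{3D}\binom j3 .
\end{equation}
Equation (\ref{gordon}) and Pascal's rule reduce this to
\begin{equation}
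\mu_j^{(0)}=\langle(1+\xi)^{1-j}\rangle-jRc-\frac{2d}{3D}\binom j3 .
\end{equation}
Inserting Eq.~(\ref{sk}), we find
\begin{align}
\mu_1^{(0)}&=1-\frac u2-Rc,\nonumber\\
\mu_2^{(0)}&=1-\frac{2u}3+\frac{u_4}{30}+\frac h3+\kappa-2Rc,\label{tree}\\
\mu_3^{(0)}&=1-\frac u2+h+3\kappa+\frac d3-\frac{2d}{3D}-3Rc .\nonumber
\end{align}

There are two checks. (1) For a free quark of rapidity $\eta$, averaged over directions, the exact moments are $\mu_1=\mu_3=1/\cosh\eta$ and $\mu_2=\eta/(\sinh\eta\cosh\eta)$. They reproduce the $u$ and $u_4$ terms. (2) For an unpolarized hadron, $\kappa=0$ and $c=(h+d)/3$. At $r=0$ and through dimension six, this gives $\mu_3^{(0)}=1-(\langle\bm\pi^2\rangle-h)/2-11d/6$. This is the known correction to the $B\to X_u\ell\bar\nu$ spectrum at $q^2=0$ \cite{gk,ggou}.

\subsection{Radiative corrections}

The one-loop spectrum is contained in the known semileptonic structure functions \cite{agru}. We derive the required moments in closed form.

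The Ward identity replaces $q\cdot A$ by $r_+\bar c\gamma_5b$. For $b(p)\to c(p')\,g(k)$, the squared amplitude divided by the Born term is
\begin{equation}
g_s^2C_F\left[\frac{2p\cdot p'}{(p\cdot k)(p'\cdot k)}-\frac1{(p\cdot k)^2}-\frac{r^2}{(p'\cdot k)^2}
+\frac{2(q\cdot k)^2}{r_-^2(p\cdot k)(p'\cdot k)}\right].
\end{equation}
With $y=Dz$, one has $p'\cdot k=D(1-z)/2$. The ratio $p\cdot k/p'\cdot k$ is distributed uniformly in phase space between $1$ and $1/(1-y)$. Integrating over it gives $E_0z^3W=(C_F\alpha_s/\pi)f(z)$ for $z<1$, where
\begin{equation}
f(z)=\frac{-(2-y)\ln(1-y)-2y}{D(1-z)}
+\frac{D(1-z)}{2r_-^2}\left[\frac{y(3y-2)}{2(1-y)^2}-\ln(1-y)\right].
\end{equation}
Define
\begin{equation}
\ell=-\ln r^2,\qquad L={\rm Li}_2(D),\qquad \gamma=\frac{(1+r^2)\ell}{D}-2 .
\end{equation}
Then $f\to\gamma/(1-z)$ as $z\to1$.

The virtual term is twice the one-loop matching coefficient of $n\cdot A$, which is the difference of Eqs.~(40) and (41) of Ref.~\cite{hkl}. Emission with $1-z<\epsilon$ is the standard soft integral \cite{tv}, with gluon energy below $D\epsilon/2r$ in the charm rest frame. In units of $C_F\alpha_s/\pi$, and at the $\overline{\rm MS}$ scale $\nu$, they are
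\begin{align}
G_{\rm virt}&=\gamma\ln\nu-2+\frac{(1+r^2)\ell^2+(1-2r+5r^2)\ell}{4D},\nonumber\\
G_{\rm soft}&=\gamma\ln\frac{D\epsilon}{r\nu}+1+\frac{1+r^2}{D}\left(\frac\ell2-L-\frac{\ell^2}4\right).
\end{align}
The sum $G_j=G_{\rm virt}+G_{\rm soft}+\int_0^{1-\epsilon}dz\,z^{j-3}f(z)$ is independent of $\nu$ and finite as $\epsilon\to0$. Performing the integrals gives
\begin{align}
G_1&=g+\frac{2L-r^2\ell}{D}-1-L+\frac{D(D+\ell-2L)}{4r_-^2},\nonumber\\
G_2&=g+\frac{2L+r^2\ell}{D}-3+\frac{2DL-6D+(1+5r^2)\ell}{4r_-^2},\label{gj}\\
G_3&=g+\frac{(1+4r^2+r^4)\ell-3(1-r^4)}{4Dr_-^2},\nonumber\\
g&=\gamma\ln D+2-\ell-\frac{2(1+r^2)L}{D}+\frac{(3-2r+3r^2)\ell}{4D}.\nonumber
\end{align}
As $r\to0$, $G_3\to\frac54-\frac{\pi^2}3$, the known correction to the decay rate at $q^2=0$ \cite{jk}. As $r\to1$, $G_3\to-1$, as required by the zero-recoil renormalization of the axial current.

The coefficient of the kinetic operator follows from boosting a free quark \cite{becher}. A boost only rescales $E$ by $1/n\cdot p$, so it multiplies each moment by the same factor at every order in $\alpha_s$. Consequently
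\begin{equation}
\mu_j=\Big(1+\frac{C_F\alpha_s}{\pi}G_j\Big)\mu_j^{(0)}
+{\cal O}(\alpha_s^2,\ \alpha_sv^4,\ v^6).
\label{full}
\end{equation}

\subsection{Decay rates}

We now restore $m_b$ and allow a meson mass $q^2=m_M^2$. The two energies become
\begin{equation}
E_0=\frac{m_b^2-m_c^2+q^2}{2m_b},\qquad
E_*=\frac{m_\Upsilon^2-m_{B_c}^2+q^2}{2m_\Upsilon},
\end{equation}
and we define $\beta^2=1-q^2/E_0^2$ and $m_\pm=m_b\pm m_c$.

Use linear polarizations for the vector particles. A pseudoscalar $M$ is produced only from $\Upsilon_0$, through $q\cdot A$. For a vector $M$ there are five amplitudes, which do not interfere: $\Upsilon_0$ with the longitudinal axial current, $\Upsilon_{x,y}$ with $A_{x,y}$, and $\Upsilon_{y,x}$ with $V_{x,y}$. In each of them we replace the $B_c$ by a sum over all states. This defines a positive spectrum $d\Gamma$, whose endpoint term is $\Gamma(\Upsilon\to B_cM)$.

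The $b$ quark is unpolarized in each of these $\Upsilon$ states. For a quark of momentum $\bm p$, the spin-averaged squared amplitudes are
\begin{align}
q\cdot A:&\quad m_+^2(m_-^2-q^2),&
A_L:&\quad m_-^2(m_+^2-q^2)-4q^2\bm p_\perp^2,\nonumber\\
A_{x,y}:&\quad q^2(m_+^2-q^2+4p_{x,y}^2),&
V_{x,y}:&\quad q^2(m_-^2-q^2+4p_{x,y}^2).
\end{align}
Their sums are $t_P$ for a pseudoscalar and $t_V+4q^2\bm p_\perp^2$ for a vector, where
\begin{equation}
t_P=m_+^2(m_-^2-q^2),\qquad
t_V=m_-^2(m_+^2-q^2)+2q^2(m_+^2+m_-^2-2q^2).
\end{equation}
Including the average over the $\Upsilon$ spin, a quark at rest gives the rate
\begin{equation}
\Gamma_0=\frac{G_F^2|V_{cb}V_{uq}|^2|a_1|^2f_M^2}{48\pi m_b^2}\,\beta E_0\,t_M .
\end{equation}

Define $\mu_j=\int z^{j-3}d\Gamma/\Gamma_0$, which agrees with the earlier definition at $q^2=0$. The Lorentz invariant term $t_M$ describes isotropic decay in the quark frame. A boost with velocity $v_b$ gives $z=(1+v_b\beta\cos\theta)/\sqrt{1-v_b^2}$, together with the time dilation factor $\sqrt{1-v_b^2}$. Averaging to order $v^2$ shows that the meson mass shifts Eq.~(\ref{tree}) by
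\begin{equation}
\delta\mu_1^{(0)}=\big[\zeta-(1-\beta^2)\big]u,\qquad
\delta\mu_2^{(0)}=\big[\zeta-\tfrac13(1-\beta^2)\big]u,\qquad
\delta\mu_3^{(0)}=\zeta u .
\label{shift}
\end{equation}
Here $\zeta=8q^2m_b^2/3t_V$ for a vector and $\zeta=0$ for a pseudoscalar. The $\alpha_s$ and $v^4$ corrections are kept at $q^2=0$, so terms of order $(q^2/m_b^2)\times(\alpha_s,v^4)$ are neglected.

Positivity of $d\Gamma$ with the weight $(z-z_0)^2/z^2$ finally gives, for the sum over both charge states,
\begin{equation}
{\cal B}r(\Upsilon(1S)\to B_cM)\le\frac{2\Gamma_0}{\Gamma_\Upsilon}\,
\frac{z_*^2\,F}{(z_*-z_0)^2}.
\label{br}
\end{equation}

\section{Numerical results and discussion}
\label{sec3}

The inputs are listed in Table \ref{tab1}. The quark masses are taken in the $1S$ scheme \cite{hlm,blpr}, in which the one-loop pole mass is $m_b=m_b^{1S}(1+2\alpha_s^2/9)=4.78$ GeV. We neglect the pion mass.

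\begin{table}[h]
\caption{Input parameters. The quark masses and the central $\alpha_s$ are from Ref.~\cite{blpr}, $f_\rho$ and $f_{K^*}$ from Ref.~\cite{ball}, and the rest from Ref.~\cite{pdg}. The range of $|V_{cb}|$ is centered on the inclusive value.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lll}
$m_b^{1S}=4.71\pm0.05$ GeV & $m_b-m_c=3.40\pm0.02$ GeV & $\alpha_s=0.26\pm0.05$\\
$m_\Upsilon=9460.4$ MeV & $m_{\eta_b}=9398.7$ MeV & $m_{B_c}=6274.5$ MeV\\
$m_K=493.7$ MeV & $m_\rho=775.3$ MeV & $m_{K^*}=891.7$ MeV\\
$|V_{cb}|=0.042\pm0.001$ & $|V_{ud}|=0.9744$ & $|V_{us}|=0.2250$\\
$f_\pi=130.2\pm0.8$ MeV & $f_K=155.7\pm0.3$ MeV & $\Gamma_\Upsilon=54.02\pm1.25$ keV\\
$f_\rho=216\pm3$ MeV & $f_{K^*}=220\pm5$ MeV & \\
\end{tabular}
\end{ruledtabular}
\end{table}

The central values give $r=0.2887$, $z_*=1.2094$ and
\begin{equation}
(G_1,G_2,G_3)=(-1.2453,\ -1.5346,\ -1.7415).
\end{equation}
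Every $z_0$ gives a valid limit. We choose $z_0=0.8$, which is close to the best value. Equations (\ref{bound}), (\ref{tree}) and (\ref{full}) then give
\begin{equation}
F=0.0308+0.2061\,u-0.0443\,u_4-0.5100\,d-0.2103\,h+1.094\,\kappa .
\end{equation}
The coefficients of $u_4$ and $d$ are both negative. We can therefore insert Eq.~(\ref{ineq}), along with the measured $h$ and $\kappa=0$:
\begin{equation}
F\le0.0322+0.2061\,u-0.7242\,u^2\le0.0468 .
\label{fmax}
\end{equation}
The last step holds for every $u$, with the maximum at $u=0.14$. Since $z_*(z_*-z_0)^2=0.2027$, we arrive at
\begin{equation}
|A_0(0)|^2\le0.231\pm0.029,\qquad |A_0(0)|\le0.48\pm0.03 .
\label{result}
\end{equation}
Repeating the maximization with the shifts (\ref{shift}) gives the branching ratio limits in Table \ref{tab2}.

\begin{table}[h]
\caption{Upper limits on ${\cal B}r(\Upsilon(1S)\to B_cM)$, summed over both charge states. The last four columns are in units of $10^{-11}$. The earlier predictions are those tabulated in Ref.~\cite{sun}, whose rate formula has the same normalization.}
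\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$M$ & $z_*$ & $F_{\max}$ & $2\Gamma_0/\Gamma_\Upsilon$ & Ref.~\cite{sharma} & Ref.~\cite{sun} & limit, this work\\ \hline
$\rho$ & 1.1897 & 0.0454 & 13.55 & 18.4 & 15.3 & $5.7\pm0.9$\\
$\pi$ & 1.2094 & 0.0468 & 4.57 & 6.91 & 5.03 & $1.9\pm0.3$\\
$K^*$ & 1.1836 & 0.0449 & 0.765 & 1.047 & 0.875 & $0.33\pm0.05$\\
$K$ & 1.2013 & 0.0461 & 0.336 & 0.503 & 0.373 & $0.14\pm0.02$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We add five comments.

(1) The limit discriminates among the existing form factors, which are compared in Table V of Ref.~\cite{lf}. It excludes $A_0(0)=0.81$ \cite{sun} and $A_0(0)=0.67$ \cite{chang}. The Bauer-Stech-Wirbel value $0.46$ \cite{dhir} nearly saturates it. The light-front value $0.39$ \cite{lf} is allowed, and the true form factor can exceed this value by at most about a quarter.

(2) All four predictions of Ref.~\cite{sun} lie a factor of 2.7 above the limits. In particular, the $B_c\rho$ branching ratio does not reach $10^{-10}$. A sample of $10^{11}$ $\Upsilon(1S)$ particles is expected to contain at most about six such decays before any reconstruction.

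(3) The expansion is well behaved. Equation (\ref{trk}) and the $1P$--$1S$ splitting of 0.455 GeV imply $u\ge0.07$, and a pure Coulomb potential with this splitting has $u=0.13$. Across this range the limit on $|A_0(0)|$ changes only from 0.46 to 0.48, so little is lost by maximizing over $u$. At $u=0.09$ the limit is 0.55 at tree level and order $v^2$. It becomes 0.49 with the $\alpha_s$ terms and 0.47 with the $v^4$ terms. Without either correction, $A_0(0)=0.81$ would still require $u\ge0.37$, about three times the Coulomb value.

(4) The error of $|A_0(0)|^2$ in Eq.~(\ref{result}) is the quadratic sum of five terms:
\begin{itemize}
\item 0.011 from the range of $\alpha_s$, which estimates the two-loop correction;
\item 0.010 from $m_b$;
\item 0.004 from $m_b-m_c$;
\item 0.011 from $\kappa$;
\item 0.022 for the orders $v^6$ and $\alpha_sv^4$, taken as one third of the whole $v^4$ term at the maximum of Eq.~(\ref{fmax}).
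\end{itemize}
Adding them linearly gives $|A_0(0)|\le0.54$. Table \ref{tab2} also includes the errors of $|V_{cb}|$, $a_1$, $f_M$ and $\Gamma_\Upsilon$. For the vector modes we add 5\% for the neglected corrections to the transverse terms, which make up 12\% to 15\% of $t_V$. If every error is pushed upward at once, the limits are $8.6\times10^{-11}$ for $B_c\rho$ and $2.6\times10^{-11}$ for $B_c\pi$. Both remain below the predictions of Ref.~\cite{sun}.

(5) The results are upper limits, and they provide neither a central value nor a lower limit. Inequality (\ref{bound}) is exact, but its right side comes from a truncated OPE, whose omitted terms are estimated rather than bounded. The branching ratios also assume Eq.~(\ref{amp}). Power corrections to it, such as spectator scattering, are not included here or in Ref.~\cite{sun}. They do not affect Eq.~(\ref{result}).

\section{Summary}
\label{sec4}

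We have constrained the $\Upsilon(1S)\to B_cM$ weak decays without a model of either heavy meson. Three moments of the inclusive $b\to c$ spectrum of a polarized $\Upsilon(1S)$ were obtained in closed form through orders $v^4$ and $\alpha_sv^2$. Positivity, together with a lower bound on the Darwin term, gives $|A_0(0)|\le0.48\pm0.03$ for any value of the kinetic energy. The limits on the $B_c\rho$ and $B_c\pi$ branching ratios are $(5.7\pm0.9)\times10^{-11}$ and $(1.9\pm0.3)\times10^{-11}$. They exclude the larger model predictions. A signal well above them would require either a failure of factorization or physics beyond the standard model.

\end{document}
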